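# A short proof of Reineke's formula for the Donaldson–Thomas invariants of loop quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reineke expressed the quantized Donaldson–Thomas invariants of the $m$-loop quiver as weighted counts of cyclic classes of integer sequences, divided by $1+q+\dots+q^{n-1}$, and proved that the quotients are polynomials. We give a short proof of his full theorem. The formula follows from one application of Lyndon factorization. The divisibility follows from one linear change of variables, which shows that an operator $D$ is conjugate to $e^{2\pi i/n}D$.

## 1. The theorem

Fix $m\ge1$ and put $r=m-1$. In the ring $\mathbb Z((q^{-1}))[[t]]$ let
$$H(t)=\sum_{n\ge0}\frac{q^{r\binom n2}\,t^n}{(1-q^{-1})\cdots(1-q^{-n})}.$$
The *quantized Donaldson–Thomas invariants* $\mathrm{DT}_n(q)=\sum_k c_{n,k}q^k\in\mathbb Z((q^{-1}))$ of the $m$-loop quiver are defined by
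$$H((-1)^rt)=\prod_{n\ge1}\prod_{k\in\mathbb Z}\prod_{l\ge0}(1-q^{k-l}t^n)^{-(-1)^{rn}c_{n,k}}.\tag{1}$$
Such an expansion exists and is unique, as one sees by comparing coefficients of $t,t^2,\dots$ in turn.

Let $F(t)$ be the unique power series with $F=1+tF^m$. By [11], it is the generating series of the Euler characteristics of the noncommutative Hilbert schemes of the free algebra on $m$ generators. The *numerical invariants* $\mathrm{DT}_n\in\mathbb Q$ are defined by
$$F((-1)^rt)=\prod_{n\ge1}(1-t^n)^{-(-1)^{rn}\,n\,\mathrm{DT}_n}.\tag{2}$$

Let $U_n$ be the set of sequences $a=(a_1,\dots,a_n)$ of nonnegative integers with sum $rn$. A *class* is an orbit $C\subseteq U_n$ under rotation. Define
$$\operatorname{wt}(a)=\sum_{j=1}^n(n-j)(r-a_j),\qquad \operatorname{wt}(C)=\max_{a\in C}\operatorname{wt}(a).$$
Let $\mathcal P_n$ be the set of *primitive* classes, meaning those of size $n$. If $r$ is odd and $n\equiv2\pmod4$, let $\mathcal P_n^+$ consist of the classes of size $n$ or $n/2$. Otherwise let $\mathcal P_n^+=\mathcal P_n$. Finally, put
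$$Q_n(q)=\sum_{C\in\mathcal P_n^+}q^{\operatorname{wt}(C)},\qquad [n]=1+q+\dots+q^{n-1}.$$

**Theorem** (Reineke [12, Theorems 6.7 and 6.8]). *For all $m,n\ge1$:*

**(a)** *We have $Q_n(q)/[n]\in\mathbb Z[q]$ and*
$$\mathrm{DT}_n(q)=q^{n-1}\,\frac{Q_n(q)}{[n]}.$$
*In particular, $\mathrm{DT}_n(q)$ is a polynomial with integer coefficients.*

**(b)** *For every integer $s$, the number of classes $C\in\mathcal P_n^+$ with $\operatorname{wt}(C)\equiv s\pmod n$ equals $\mathrm{DT}_n$.*

The first arXiv version of [12] prints the prefactor as $q^{1-n}$. With the definition (1) used there, it must be $q^{n-1}$. For example, when $m=n=2$, expanding (1) gives $\mathrm{DT}_2(q)=q$, while $Q_2(q)=1+q$.

## 2. Earlier proofs and what is new

**Reineke's proof** [12] is the only proof of the complete statement that I know. It has two halves.

The first half degenerates the cohomological Hall algebra to an algebra of partitions. It decomposes this algebra into shifted copies of a free subalgebra, applies Poincaré–Birkhoff–Witt and Lyndon words over an alphabet of partitions, and matches these words with classes.

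The second half proves divisibility by $[n]$. It computes $Q_n$ modulo $q^n-1$ by Möbius inversion and evaluates the result at every $n$-th root of unity. A separate number-theoretic lemma, proved by a case analysis of prime factors, gives the required vanishing.

**Later work on the formula.** Kucharski and Sułkowski [8] recast the model in terms of lists with bounded steps, and take integrality from [12]. Dotsenko, Feigin and Reineke [2, §4] match Reineke's partitions with super-Lyndon–Shirshov words that index a basis of a Koszul dual Lie superalgebra.

**Other proofs of polynomiality.** Polynomiality is known for all symmetric quivers. Kontsevich and Soibelman [7, §6.1] proved it through their theory of admissible series. Garoufalidis, Scholze, Wheeler and Zagier [6] gave a more elementary proof using $q$-difference equations and behaviour near roots of unity. Efimov [4] also proved positivity, by showing that the cohomological Hall algebra is free supercommutative. Proofs using vertex algebras and Koszul duality appear in [3] and [2]. See [13] for a survey that includes the geometric approaches.

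**What is new.** The main new point is the proof of divisibility in Section 4. The set $\mathcal P_n^+$, including its exceptional half-size classes, indexes a basis of a single eigenspace of the cyclic shift on polynomials. A change of variables permutes the weight spaces of this eigenspace cyclically, so they have equal dimension. The argument needs no Möbius inversion, no evaluation or asymptotics at roots of unity, and no structure theorem for an algebra.

Section 3 shortens the first half. Its encoding of partitions by integer words is essentially that of [2, 8], and the use of Lyndon words and the treatment of the sign come from [12]. Factoring the integer words directly makes all the intermediate algebras unnecessary.

The operators in Section 4 are the classical shift and clock matrices. The change of variables is an instance of the finite Stone–von Neumann theorem, and we construct it directly. Cyclic groups acting on symmetric powers were used to count necklaces in [5] and to prove cyclic sieving in [10]. I have not found the argument of Section 4 in the literature.

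Apart from elementary linear algebra, we use one textbook fact. Order the words over a totally ordered alphabet lexicographically. A nonempty word is *Lyndon* if it is strictly smaller than each of its nontrivial rotations.

**Lyndon factorization** ([1]; [9, Theorem 5.1.5]). *Every word is uniquely a concatenation $u_1u_2\cdots u_p$ of Lyndon words with $u_1\ge u_2\ge\dots\ge u_p$.*

## 3. The product formula

**Proposition 1.** *Every class has nonnegative weight, and*
$$H((-1)^rt)=\prod_{n\ge1}\ \prod_{C\in\mathcal P_n^+}\ \prod_{k\ge0}\bigl(1-q^{\operatorname{wt}(C)-kn}t^n\bigr)^{-(-1)^{rn}}.\tag{3}$$

*Proof.* **Words.** For a word $w=w_1\cdots w_n$ over $\mathbb Z$, write $\ell(w)=n$ and $\sigma(w)=\sum_j w_j$. Call $w$ *allowed* if it is empty, or if
$$w_1\le0\qquad\text{and}\qquad w_{j+1}\le w_j+r\quad(1\le j<n).$$
In terms of $\lambda_j=r(j-1)-w_j$, these conditions say $0\le\lambda_1\le\dots\le\lambda_n$. Also $\sigma(w)=r\binom n2-\sum_j\lambda_j$. The generating function for partitions with at most $n$ parts therefore gives
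$$H(t)=\sum_{w\text{ allowed}}q^{\sigma(w)}t^{\ell(w)}.$$

A Lyndon word begins with its least letter, and the first letters of the factors in a Lyndon factorization weakly decrease. Hence each factor begins with a letter at most $w_1$, and $w$ never rises at a junction between two factors. So a word is allowed if and only if all its Lyndon factors are allowed. Thus
$$H(t)=\prod_{w\text{ allowed Lyndon}}\bigl(1-q^{\sigma(w)}t^{\ell(w)}\bigr)^{-1}.\tag{4}$$

**Classes.** Say that a word $w$ of length $n$ *lifts* $a\in U_n$ if
$$a_j=r+w_j-w_{j+1}\qquad(j\in\mathbb Z/n).$$
Every $a\in U_n$ has a lift, unique up to adding a constant to all letters, and rotating $w$ rotates $a$. We have
$$\operatorname{wt}(a)=\sum_{j=1}^{n-1}(n-j)(w_{j+1}-w_j)=\sigma(w)-nw_1.$$
Maximizing over rotations, we find that the class $C$ of $a$ satisfies
$$\operatorname{wt}(C)=\sigma(w)-n\min_j w_j\ \ge\ 0.\tag{5}$$

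Let $C\in\mathcal P_n$ and $k\ge0$. The lifts of elements of $C$ with least letter $-k$ are the $n$ distinct rotations of one word. Exactly one of them is Lyndon. It begins with $-k$, so it is allowed, and by (5) its sum is $\operatorname{wt}(C)-kn$.

Conversely, an allowed Lyndon word $w$ of length $n$ satisfies $w_1\le w_n$, so it lifts some $a\in U_n$. A rotation fixing $a$ changes $w$ by a constant, and this constant is $0$ because rotation preserves $\sigma$. Since $w$ is Lyndon, the rotation is trivial. So the class of $a$ is primitive, and $w$ arises from exactly one pair $(C,k)$. Now (4) becomes
$$H(t)=\prod_{n\ge1}\ \prod_{C\in\mathcal P_n}\ \prod_{k\ge0}\bigl(1-q^{\operatorname{wt}(C)-kn}t^n\bigr)^{-1}.$$

**Signs.** For even $r$ this is (3). For odd $r$, replace $t$ by $-t$. The factors with $n$ even do not change. A factor with $n$ odd becomes
$$(1+z)^{-1}=(1-z)(1-z^2)^{-1},\qquad z=q^{\operatorname{wt}(C)-kn}t^n.$$
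Writing each sequence twice gives a bijection $C\mapsto C'$ from $\mathcal P_n$ to $\mathcal P_{2n}^+\setminus\mathcal P_{2n}$, and $\operatorname{wt}(C')=2\operatorname{wt}(C)$ by (5). So $1-z$ and $(1-z^2)^{-1}$ are exactly the factors of (3) indexed by $(C,k)$ and $(C',k)$. ∎

## 4. Equidistribution of the weights

**Proposition 2.** *The weights of the classes in $\mathcal P_n^+$ are equally distributed among the residues modulo $n$.*

*Proof.* Put $\zeta=e^{2\pi i/n}$ and $\varepsilon=(-1)^{r(n-1)}=\zeta^{r\binom n2}$. Define algebra automorphisms $S$ and $D$ of $\mathbb C[x_j:j\in\mathbb Z/n]$ by
$$Sx_j=x_{j+1},\qquad Dx_j=\zeta^jx_j.$$
On linear forms, $DS=\zeta SD$. Since $\zeta^{rn}=1$, the operators $S$ and $D$ commute on the space $V$ of homogeneous polynomials of degree $rn$. Hence $D$ acts on
$$E=\{f\in V: Sf=\varepsilon\zeta f\}.$$

**The eigenvalues of $D$ on $E$.** We have $V=\bigoplus_C V_C$, where $V_C$ is spanned by the monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ with $a\in C$. Since $\operatorname{wt}(a)\equiv r\binom n2+\sum_j ja_j\pmod n$, we have $Dx^a=\varepsilon\zeta^{\operatorname{wt}(a)}x^a$. The operator $S$ permutes the monomials of $V_C$ cyclically and commutes with $D$. So $D$ acts on all of $V_C$ as the scalar $\varepsilon\zeta^{\operatorname{wt}(C)}$.

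Let $d=|C|$, a divisor of $n$. The eigenvalues of $S$ on $V_C$ are the $d$-th roots of unity, each occurring once. So $E\cap V_C$ is a line if $\zeta^d=\varepsilon^d$, and is zero otherwise. This equation holds for $d=n$. For $d<n$ it holds exactly when both sides equal $-1$, that is, when $d=n/2$ and both $d$ and $r$ are odd. Thus it holds exactly when $C\in\mathcal P_n^+$. The eigenvalues of $D$ on $E$, with multiplicity, are therefore
$$\varepsilon\zeta^{\operatorname{wt}(C)},\qquad C\in\mathcal P_n^+.\tag{6}$$

**A change of variables.** On linear forms, $(DS)^n$ is the scalar $\zeta^{1+2+\dots+n}=(-1)^{n-1}$. Choose a nonzero linear form $y_0$ that is an eigenvector of $DS$. Its eigenvalue $c$ satisfies $c^n=(-1)^{n-1}$. Put $y_j=S^jy_0$ for $j\in\mathbb Z/n$. From $DS=\zeta SD$ we get
$$Sy_j=y_{j+1},\qquad DS\,y_j=c\,\zeta^jy_j.$$
The $n$ eigenvalues $c\zeta^j$ are distinct, so the $y_j$ form a basis of the linear forms. Hence $Tx_j=y_j$ defines an algebra automorphism $T$.

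The first relation says $ST=TS$, so $T$ maps $E$ onto itself. The second says $DST=c\,TD$ on linear forms. Therefore
$$DST=c^{rn}\,TD=\varepsilon\,TD\qquad\text{on }V.$$
On $E$ the operator $S$ is the scalar $\varepsilon\zeta$, so this reads
$$TDT^{-1}=\zeta D\qquad\text{on }E.$$
The multiset (6) is thus invariant under multiplication by $\zeta$, which is the assertion. ∎

**Example.** For $m=n=2$, the space $E$ has basis $x_1x_2$ and $x_1^2+x_2^2$, corresponding to the classes of weights $0$ and $1$. We can take $Tx_1=x_1+ix_2$ and $Tx_2=x_2+ix_1$. This substitution exchanges the two basis vectors up to scalars.

## 5. Proof of the theorem

Let $N=|\mathcal P_n^+|/n$. By Proposition 2, exactly $N$ classes of $\mathcal P_n^+$ have weight in any given residue class modulo $n$.

**(a)** The weights are nonnegative, so $Q_n(q)\equiv N\,[n]\pmod{q^n-1}$ in $\mathbb Z[q]$. As $[n]$ divides $q^n-1$, it divides $Q_n(q)$ in $\mathbb Z[q]$. Comparing exponents in (1) and (3) gives
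$$\frac{\mathrm{DT}_n(q)}{1-q^{-1}}=\frac{Q_n(q)}{1-q^{-n}},$$
that is, $\mathrm{DT}_n(q)=q^{n-1}Q_n(q)/[n]$.

**(b)** We must show $\mathrm{DT}_n=N$. Put $G(t)=H(t)/H(t/q)$. In this quotient, the factors of (3) with $k\ge1$ cancel:
$$G((-1)^rt)=\prod_{n\ge1}\prod_{C\in\mathcal P_n^+}\bigl(1-q^{\operatorname{wt}(C)}t^n\bigr)^{-(-1)^{rn}}.\tag{7}$$
In particular $G\in\mathbb Z[q][[t]]$, so we may set $q=1$ in $G$.

Comparing coefficients in the definition of $H$ gives $H(t)=H(t/q)+tH(q^rt)$. Dividing by $H(t/q)$, we obtain
$$G(t)=1+t\,G(t)\,G(qt)\cdots G(q^rt).$$
At $q=1$ this is the equation defining $F$, so $G|_{q=1}=F$. Comparing (7) at $q=1$ with (2) now gives $n\,\mathrm{DT}_n=|\mathcal P_n^+|=nN$. ∎
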